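\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}

\title{Generic spherical unitarity for unequal parameters and for complex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the unitary irreducible principal series with real central
character for graded affine Hecke algebras with arbitrary positive
parameters. For equal parameters, unitarity is known to be detected by
the reflection representation and its symmetric square. We show that
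this test remains valid for all parameters, except on one cell in type
\(G_2\). In contrast, unitary induction and deformation no longer
produce all unitary cells: in type \(F_4\) there is exactly one more,
present when the ratio of the parameters lies strictly between \(1/2\)
and \(1\). The main tool is a wall-crossing recursion valid across double
bonds. It also settles the complex groups of types \(B_n\), \(F_4\) and
\(G_2\), which completes the proof that the generic spherical unitary dual
of a Chevalley group does not depend on the local field.
\end{abstract}

\maketitle

\section*{Introduction}

Let \(R\subset V\) be a reduced crystallographic root system and let
\(\mathbb H(R,k)\) be its graded affine Hecke algebra with positive
parameters \(k_\beta\). For irreducible \(R\) we write \(k_l,k_s\) for
their values on long and short roots. A point \(\nu\in V\) is
\emph{generic} if it lies on none of the walls \(\beta(\nu)=k_\beta\),
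or equivalently if the spherical principal series \(X(\nu)\) is
irreducible. The components of the generic set are called
\emph{regions}, and their intersections with the open dominant chamber
are called \emph{cells}.

For \(k=1\), Ciubotaru \cite[Theorem A]{Ci26} shows that unitarity of a
generic \(X(\nu)\) is decided by the forms on \(V\) and \(\Sym^2V\), and
that the unitary cells are those constructed by Yu. He deduces that the
answer is the same over all local fields, leaving out the complex groups
of types \(B_n\), \(F_4\) and \(G_2\). We remove both the hypothesis
\(k=1\) and the restriction on the complex groups.

\medskip

\noindent\textbf{Theorem A (detection for all parameters).}
\emph{Let \(R\) be irreducible, let \(k\) be any positive parameter
function, and let \(\nu\) be generic and Hermitian. If \(R\ne G_2\), then
\(X(\nu)\) is unitary if and only if its forms on \(V\) and \(\Sym^2V\)
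are positive definite. For \(G_2\) the same holds with exactly one
exception: a nonunitary cell which passes both tests, and which is
nonempty precisely when \(1<k_l/k_s<3\). For \(B_n\) with
\(k_s\le k_l\), one may replace \(\Sym^2V\) by its traceless diagonal
part \(U_n\).}

\medskip

\noindent\textbf{Theorem B (classification).}
\emph{Let \(R\) be irreducible with \(w_0=-1\), and let \(k\) be
positive. A region is unitary if and only if one of the following holds.}
\begin{enumerate}
\item \emph{For some root \(\alpha\), it contains a point of
\(\alpha^\perp\) which is unitary for \(\mathbb H(R\cap\alpha^\perp,k)\).}
\item \emph{\(R=F_4\), and the region is \(W\)-conjugate to the set
\(\Omega\) given in Bourbaki's coordinates by}
\[
\begin{gathered}
 \max(x_1-x_3,\ x_2+x_3)<k_l<x_1-x_4,\\
 \max(x_1+x_2-x_3-x_4,\ x_1-x_2+x_3+x_4)<2k_s<x_1+x_2-x_3+x_4 .
\end{gathered}
\]
\end{enumerate}
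\emph{The set \(\Omega\) meets no root hyperplane. It is nonempty
precisely when \(1/2<k_s/k_l<1\).}

\medskip

\noindent\textbf{Corollary C (the remaining complex groups).}
\emph{Let \(G\) be a complex simple group of type \(B_n\), \(F_4\) or
\(G_2\), with coroot system \(R\). Its spherical principal series with
real parameter \(\nu\) is irreducible and unitary if and only if \(\nu\)
is generic and unitary for \(\mathbb H(R,1)\). Combined with
\cite[Corollary C]{Ci26}, this gives field independence for every
Chevalley group over every local field.}

\medskip

The case \(w_0\ne-1\) reduces to smaller rank by Lemma~\ref{lem:levi}, so
Theorem B determines the unitary set recursively in all types. For
\(F_4\) we also list the unitary cells, of which there are seventeen as
\(k\) varies.

Several cases were known. Barbasch and Ciubotaru \cite{BC} proved for
equal parameters that every unitary region can be deformed to a unitarily
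induced module, and they found small sets of test types. We quote their
result for \(E_7\) and \(E_8\), where there is no parameter to vary. For
unequal parameters, the unitary sets were known in types \(B_n/C_n\) and
\(G_2\), and in type \(F_4\) for the parameters arising from unipotent
representations of \(p\)-adic groups; see \cite{BCP,Ci08}. The unitary
duals of the complex groups of types \(B_n\) and \(G_2\) are due to
Barbasch \cite{Ba} and Duflo \cite{Du}. To our knowledge, the new results
are the detection theorem for arbitrary parameters, the classification in
type \(F_4\) for arbitrary parameters, and the case of \(F_4(\mathbb C)\).
The region \(\Omega\) shows that the deformation principle of \cite{BC}
fails for unequal parameters.

The method is wall crossing. For equal parameters the jump of the
signature on \(V\) was computed by Cri\c san \cite[Theorem 2.2]{Ci26}. In
simply-laced type, Ciubotaru expressed the jump on \(\Sym^2V\) through
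the reflection form of the orthogonal subsystem, and observed that his
formula fails across a double bond \cite[Section 4]{Ci26}. We show that it
holds there too, provided that one parameter of the subsystem is changed
to \(k_l-2k_s\) or \(k_s-k_l\). The new parameter may be negative, so we
compute the reflection signature of \(B_n\) for all real parameters.
These two formulas reduce the problem to calculations that can be done by
hand.

Sections 1 and 2 set up the forms and prove the recursion. Sections 3 and
4 treat the classical types and \(G_2\). Sections 5 and 6 treat \(F_4\).
The main results are deduced in Section 7.

\section{Spherical intertwiners, cells, and mirrors}

The space \(V\) is Euclidean and spanned by \(R\). We write
\(\beta(\nu)=(\beta,\nu)\) and \(R_\beta=R\cap\beta^\perp\). All
\(W\)-modules are real and orthogonal. The algebra \(\mathbb H(R,k)\) is
generated by \(\mathbb C[W]\) and the polynomials on \(V\), with
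\[
 s_\alpha f=s_\alpha(f)s_\alpha+k_\alpha\frac{f-s_\alpha(f)}{\alpha}
 \qquad(\alpha\text{ simple}).                              \tag{1.1}
\]
Its star operation is \(w^*=w^{-1}\) and \(v^*=-w_0\,w_0(v)\,w_0\) for
\(v\in V\).

We use the following standard facts for \(k>0\) and generic \(\nu\); see
\cite{BM,Ci08}. There are invertible elements \(A(w,\nu)\in\mathbb R[W]\)
determined by
\[
 A(s_\alpha,\nu)=\frac{k_\alpha+\alpha(\nu)s_\alpha}{k_\alpha+\alpha(\nu)}
 \quad(\alpha\text{ simple}),\qquad
 A(xy,\nu)=A(x,y\nu)A(y,\nu).                               \tag{1.2}
\]
The module \(X(\nu)\) is Hermitian if and only if \(w\nu=-\nu\) for some
\(w\). Its invariant form, normalized on the spherical vector, is then
given on the multiplicity space of \(E\) by the action of \(A(w,\nu)\) on
\(E\). We say that \(\nu\) is \emph{positive on} \(E\) if this operator
is positive definite. Thus unitarity is positivity on every \(E\). We
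call \(\nu\) \emph{\(2\)-positive} if it is positive on \(V\) and
\(\Sym^2V\).

The first lemma is the usual reduction by unitary induction.

\begin{lemma}[Levi reduction]\label{lem:levi}
Let \(w\in W\) be an involution with \((-1)\)-eigenspace \(V'\), let
\(R'=R\cap V'\), and let \(\nu\in V'\) be generic. The form on \(E\) is
congruent to the form for \(\mathbb H(R',k)\) on \(E|_{W(R')}\). In
particular \(\nu\) is unitary, or \(2\)-positive, for \(R\) if and only
if it is so for \(R'\).
\end{lemma}

\begin{proof}
The stabilizer of a dominant point is generated by simple reflections, so
(1.2) gives \(A(x,\nu)=1\) whenever \(x\nu=\nu\). Hence the form does not
depend on the element used to negate \(\nu\). Also
\(A(x,\nu)^*=A(x^{-1},-x\nu)\), whence
\[
 A(xwx^{-1},x\nu)=A(x^{-1},x\nu)^*A(w,\nu)A(x^{-1},x\nu).
\]
We may therefore assume that the parabolic subsystem \(R'\) is standard.
Then \(w\) is its longest element, and \(A(w,\nu)\) is the operator for
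\(R'\). Finally, \(V\oplus\Sym^2V\) and \(V'\oplus\Sym^2V'\) have the
same nontrivial \(W(R')\)-constituents.
\end{proof}

A dominant Hermitian \(\nu\) is negated by \(w_0\), so the lemma lowers
the rank unless \(w_0=-1\). Suppose that \(w_0=-1\), and put
\[
                 I=I(\nu)=\{\beta\in R:\beta(\nu)>k_\beta\}.
\]
The generic pairs \((\nu,k)\) with a given \(I\) form a convex set. Hence
all signatures depend only on \(I\), even when \(k\) varies, and we name
cells by their sets \(I\subset R^+\). The empty set is unitary, since its
region contains \(0\).

A simple root \(\alpha\) is a \emph{mirror} of the cell if
\(s_\alpha I=I\). In that case \(\nu\) and \(s_\alpha\nu\) lie in one
region, which therefore meets \(\alpha^\perp\). Lemma~\ref{lem:levi} with
\(w=-s_\alpha\) gives
\[
 \text{if \(\alpha\) is a mirror, \(I\) has the same signatures as the
 cell \(I\cap R_\alpha\) of \(R_\alpha\).}                   \tag{1.3}
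\]

For wall crossing it is convenient to remove the factor \(w_0\) from the
form. Let \(R\) be arbitrary and let \(k\) take arbitrary real values. Put
\[
 r_\beta=1+\frac{k_\beta}{\beta(\nu)-k_\beta}(1-s_\beta),\qquad
 T(\nu)=r_{\beta_1}\cdots r_{\beta_N},                       \tag{1.4}
\]
where \(\beta_1,\dots,\beta_N\) is the \emph{reflection order} on \(R^+\)
attached to a reduced word for \(w_0\). We have
\(r_{-\beta}=r_\beta^{-1}\) and \(A(w_0,\nu)=w_0T(\nu)^{-1}\). Thus \(T\)
does not depend on the reduced word. The reverse of a reflection order is
again one, so \(T\) is self-adjoint. Let
\[
                  \sigma_E(\nu)=\sig\bigl(T(\nu)|_E\bigr),
\]
where \(\sig\) is the number of positive eigenvalues minus the number of
negative ones.

The number \(\sigma_E(\nu)\) does not depend on the positive system.
Indeed, if \(T=r_\alpha Q\) with \(\alpha\) simple, then the operator for
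\(s_\alpha R^+\) is \(T'=Qr_{-\alpha}\), and \(T=r_\alpha T'r_\alpha\).

When \(w_0=-1\), call \(E\) \emph{even} or \emph{odd} if \(w_0\) acts on
it by \(1\) or \(-1\), respectively. For \(k>0\), positivity on \(E\)
means \(T>0\) if \(E\) is even and \(T<0\) if \(E\) is odd. Lastly, for a
character \(\chi:W\to\{\pm1\}\) put \((\chi k)_\beta=\chi(s_\beta)k_\beta\).
Comparing factors in (1.4) gives
\[
 T(\nu;k)|_{E\otimes\chi}=\chi\bigl(T(\nu;k)\bigr)\,T(\nu;\chi k)|_E,
 \qquad T(\nu;-k)=T(\nu;k)^{-1}.                             \tag{1.5}
\]

\section{The one-wall recursion across a double bond}

In this section \(R\) has no factor \(G_2\) and \(k\) is real. Fix a root
\(\beta\) with \(k_\beta\ne0\), and a point \(\nu\) with
\(\beta(\nu)=k_\beta\) that lies on no other wall. The \emph{far side} of
the wall is the side on which \(z=\beta(\cdot)/k_\beta-1\) is positive.
Let \(J_E\) be half the difference between the values of \(\sigma_E\) on
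the far and near sides.

Let \(P\) run over the planes spanned by \(\beta\) and another root. If
\(R\cap P\) has type \(A_1\times A_1\) or \(B_2\), it contains one pair
\(\pm\gamma\in R_\beta\). Define parameters on \(R_\beta\) by
\[
 k'_\gamma=
 \begin{cases}
 k_\gamma&\text{in type }A_1\times A_1,\\
 k_l-2k_s&\text{in type }B_2,\ \beta\text{ long},\\
 k_s-k_l&\text{in type }B_2,\ \beta\text{ short}.
 \end{cases}                                                \tag{2.1}
\]
In an \(A_2\)-plane, \(\beta\) is uniquely a sum of two roots. Let \(a\)
be the number of \(A_2\)-planes in which these two roots have the same
sign at \(\nu\). Let \(d\) and \(t\) be the numbers of \(B_2\)-planes with
\(|\gamma(\nu)|<|k_\beta|\) and \(|\gamma(\nu)|<|k'_\gamma|\),
respectively.

\begin{theorem}[one-wall recursion]\label{thm:wall}
Let \(\sigma'\) be the signature on \(\beta^\perp\) of the operator
\emph{(1.4)} for \((R_\beta,k')\) at \(\nu\). Then
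\[
 J_V=(-1)^{a+d+t},\qquad J_{\Sym^2V}=J_V\,\sigma'.          \tag{2.2}
\]
\end{theorem}

\begin{proof}
Choose a positive system in which \(\beta\) is simple. There is a
reflection order which starts with \(\beta\) and then lists the remaining
roots plane by plane. To see this, take \(h\in\beta^\perp\) positive on
all other positive roots, take \(f\in\beta^\perp\) in general position,
and order the roots by the slope
\((\delta,f-\epsilon\beta)/(\delta,h+\epsilon^2\beta)\) for small
\(\epsilon>0\). This order restricts to reflection orders on each plane
and on \(R_\beta\). With \(\pi=(1-s_\beta)/2\) we obtain
\[
              T=(1+2\pi/z)Q,\qquad Q=\prod_PQ_P .
\]
Each \(r_\beta Q_P\) is self-adjoint, being the operator (1.4) for
\(R\cap P\). Its residue is then self-adjoint, so
\(\pi Q_P=\pi Q_P\pi\) on the wall. Call this element \(q_P\). It follows
that \(\pi Q=\prod q_P\) on the wall.

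Hence the invertible operator \(Q(\nu)\) is block triangular for
\(E=\pi E\oplus(1-\pi)E\), and its diagonal blocks are invertible. As
\(z\to0\), the first diagonal block of \(T\) is asymptotic to
\((2/z)\prod q_P\). The second has an invertible limit, and the
off-diagonal blocks stay bounded. Therefore
\[
                J_E=\sig\Bigl(\prod_Pq_P\Big|_{\pi E}\Bigr).  \tag{2.3}
\]

Put \(g=\gamma(\nu)\). The element \(q_P\) acts on the lines spanned by
\(\beta\in P\) and \(\beta\gamma\in\Sym^2P\) by the following scalars:
\[
\begin{array}{c|c|c}
R\cap P&\text{on }\beta&\text{on }\beta\gamma\\ \hline
A_1\times A_1&1&(g+k_\gamma)/(g-k_\gamma)\\[1mm]
A_2,\text{ with base }\beta,\delta&(\beta+\delta)(\nu)/\delta(\nu)&\\[1mm]
B_2&\dfrac{g+k_\beta}{g-k_\beta}\cdot\dfrac{g-k'_\gamma}{g+k'_\gamma}
   &(g+k_\beta)/(g-k_\beta).
\end{array}                                                 \tag{2.4}
\]
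The first row is immediate. In the second, put \(y=\delta(\nu)\) and
\(k=k_\beta\). Then
\[
 \frac{(r_{\beta+\delta}r_\delta\beta,\beta)}{(\beta,\beta)}
 =1+\frac12\Bigl(\frac ky+\frac k{y-k}-\frac{k^2}{y(y-k)}\Bigr)
 =\frac{y+k}{y}.
\]
In the third, let \(\beta=e_1-e_2\) be long, and scale so that \(k_l=1\)
and \(k_s=c\). Then \(x_1=x_2+1\) and \(Q_P=r_{e_1}r_{e_1+e_2}r_{e_2}\),
and
\[
 Q_P\beta=\frac1{x_2(x_2-c)}
 \Bigl((x_2^2-cx_1)\frac{x_1+c}{x_1-c},\ -(x_2^2+cx_1)\Bigr).
\]
Its component along \(\beta\) is \(x_1(x_2+c)/(x_2(x_1-c))\), which is
the stated value. On \(\beta\gamma=e_1^2-e_2^2\) only the middle factor
acts nontrivially. The case of short \(\beta\) follows by doubling the
short roots and their parameter, which does not change (1.4).

Let \(q\) be the product over all planes of the scalars on \(\beta\). Its
sign is \((-1)^{a+d+t}\), which proves the first formula.

For the second, identify \(\pi\Sym^2V=\beta\cdot\beta^\perp\) with
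\(\beta^\perp\). On \(\beta\cdot P^\perp\), the element \(q_P\) acts by
its scalar on \(\beta\). In type \(A_2\) the same is true on the
remaining line, because the traceless part of \(\Sym^2P\) is isomorphic
to \(P\). In the other two types, (2.4) shows that the remaining line
acquires the extra factor \((g+k'_\gamma)/(g-k'_\gamma)\). This is the
eigenvalue on \(\gamma\) of the factor \(r_\gamma\) for the parameter
\(k'\). Thus \(\prod q_P\) is \(q\) times the operator (1.4) for
\((R_\beta,k')\).
\end{proof}

\begin{corollary}\label{cor:wall}
Let \(w_0=-1\) and \(k>0\). If one side of the wall is \(2\)-positive,
then \(\sigma'=-\dim\beta^\perp\). If it is the far side, then
\(J_V=-1\).
\end{corollary}

\begin{proof}
On the \(2\)-positive side, \(T<0\) on \(V\) and \(T>0\) on \(\Sym^2V\).
The same then holds for the leading block \((2/z)\prod q_P\).
\end{proof}

\section{Signature formulas in types \(B\), \(C\), and \(D\)}

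Let \(R=B_n\), with parameter \(1\) on the roots \(e_i\pm e_j\) and
\(c\in\mathbb R\) on the \emph{coordinate roots} \(e_i\). After rescaling
this includes \(C_n\), whose equal-parameter case is \(c=1/2\). For
\(c=0\), (1.4) is the operator of \(D_n\). Let
\(\mathcal D_n=\mathbf1\oplus U_n\) be the span of the \(e_i^2\). For
\(\nu=(x_1>\dots>x_n>0)\) in general position, put
\[
\begin{gathered}
 u_i=\#\{j>i:x_i-x_j<1\}+\#\{j>i:x_i+x_j<1\},\\
 c^+=\max(c,1-c),\qquad m=\#\{i:|c|<x_i<c^+\}.
\end{gathered}
\]
A statement in square brackets stands for \(1\) if it is true and \(0\)
otherwise.

\begin{theorem}\label{thm:B}
For every real \(c\),
\[
 \sigma_{\mathcal D_n}=\sum_i(-1)^{u_i},\qquad
 \sigma_V=\sum_i(-1)^{u_i+[x_i<c^+]}+2\,[m\text{ is odd}].  \tag{3.1}
\]
\end{theorem}

\begin{proof}
Deep in the chamber \(T\) is close to \(1\), and all sides equal \(n\).
It remains to compare jumps. Below, \(u_p\) and \(m\) are evaluated on
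the side where \(x_p\) is larger.

Consider a wall \(x_p\pm x_q=1\) with \(p<q\). The terms of \(u_p\) with
\(j\ne q\) correspond to the planes counted by \(a\), and the term with
\(j=q\) is \(d\). There is one \(B_2\)-plane, with \(g=2x_p-1\) and
\(k'=1-2c\), so \(t=[x_p<c^+]\). Hence \(J_V=(-1)^{u_p+[x_p<c^+]}\). In
\(\mathcal D_n\) the image of \(\pi\) is spanned by \(e_p^2-e_q^2\). For
the \(B_2\)-plane this is \(\beta\gamma\). For each \(A_2\)-plane it lies
in a copy of the reflection representation. The other factors fix it. So
(2.3) and (2.4) give \(J_{\mathcal D_n}=(-1)^{a+d}=(-1)^{u_p}\). Both
values agree with (3.1).

Coordinate reflections act trivially on \(\mathcal D_n\), which proves the
first formula. At a wall \(x_p=|c|\) we have \(k'=c-1\), so
\(J_V=(-1)^{m'}\), where \(m'\) is the number of \(x_q\), \(q\ne p\),
between \(|c|\) and \(|1-c|\). Note also that \(u_p\equiv m'\pmod2\)
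whenever \(x_p=c^+\). This settles the case \(c\ge1/2\), where \(m=0\).

Let \(c<1/2\). At \(x_p=|c|\) we have \(m=m'+1\), and the last term of
(3.1) jumps by \(2(-1)^{m'}\), as required. At \(x_p=c^+\), which is not
a wall, we have \(m=m'\). There the two terms jump by \(2(-1)^m\) and
\(-2(-1)^m\).
\end{proof}

In particular, \(T<0\) on \(V\) if and only if
\[
 m\text{ is even, and }u_i\text{ is even exactly when }x_i<c^+.  \tag{3.2}
\]
For \(B_n\) with \(c>0\), and for even \(D_n\) with \(c=0\), positivity
on both \(V\) and \(U_n\) is therefore equivalent to
\[
       m\text{ and all }u_i\text{ are even, and }x_1<c^+.    \tag{3.3}
\]

\begin{remark}
For \(c=1\) or \(1/2\), it follows that on a cell positive on \(V\), the
negative index on \(U_n\) is the number of coordinate roots in \(I\). For
locked ideals this was suggested in \cite[Section 13]{Ci26} on the basis
of computations.
\end{remark}

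\begin{proposition}\label{prop:classical}
In type \(B_n\) with \(c>0\), and in type \(D_n\) with \(n\) even, every
\(2\)-positive cell has a mirror. If \(c\le1\), condition \emph{(3.3)}
is enough.
\end{proposition}

\begin{proof}
In type \(D_n\), a diagram automorphism lets us assume \(x_n>0\). If
\(n=1\), then (3.3) says that \(I=\varnothing\). Let \(n\ge2\). We first
show that either \(e_n\) is a mirror or the following holds:
\begin{itemize}
\item[\((*)\)] there is a least \(j\) with \(x_j+x_{j+1}<1\), and no
\(l\) satisfies \(x_l-x_j<1<x_l-x_{j+1}\).
\end{itemize}
If \(x_1<1\), all differences are less than \(1\), and \(j\) exists
because \(u_{n-1}\) is even. This covers the case \(c\le1\).

Otherwise \(1<x_1<c\). Then \(e_n\) is a mirror unless \(|x_i-1|<x_n\)
for some \(i<n\). Such an index has \(u_i=n-i\). The indices with this
property are consecutive, so \(i\) is unique and \(i\le n-2\). Hence
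\(x_{i+1}+x_n<1<x_i+x_n\), so \(j\) exists and \(j>i\). For \(l\ge i\) we
have \(x_l-x_{j+1}\le x_i-x_n<1\).

If \(i>1\), then \(x_{i-1}-x_n>1\). Decrease \(x_n\) until it reaches
\(|x_i-1|\). This is the first wall met, and it belongs to one of the
roots \(e_i\pm e_n\). The orthogonal subsystem has a factor \(B_{n-2}\)
with unchanged parameters. By Corollary~\ref{cor:wall} and (3.2),
\(u_{i-1}\) stays even when \(x_i\) and \(x_n\) are deleted. Among the four
numbers \(x_{i-1}\pm x_i\) and \(x_{i-1}\pm x_n\), only \(x_{i-1}-x_i\)
could be less than \(1\). By parity it is not. Thus \(x_l-x_j>1\) for all
\(l<i\), and \((*)\) holds.

Assume \((*)\). We claim that \(e_j-e_{j+1}\) is a mirror. The
differences are dealt with by \((*)\). For \(l>j+1\), both \(x_j+x_l\) and
\(x_{j+1}+x_l\) are less than \(1\). If \(j>1\), then
\(x_{j-1}+x_{j+1}>1\), since otherwise \(u_{j-1}=2(n-j)+1\). So for
\(l<j\) both sums exceed \(1\). Finally, suppose \(x_{j+1}<c<x_j\). Then
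\(c^+=1-c\), and \(j=m\) is even. This gives
\(x_{j-1}>1-x_{j+1}>c^+\), contrary to (3.3).
\end{proof}

\begin{example}
The bound \(c\le1\) is sharp. For \(c>1\) and small \(\epsilon>0\), the
point \((1+2\epsilon,1,3\epsilon,\epsilon)\) satisfies (3.3). It has
\(i=2\) and \(x_1-x_2<1\), so the proof shows that it is not
\(2\)-positive.
\end{example}

\begin{example}\label{ex:B3}
In type \(B_3\), the cells
\[
 \varnothing,\qquad\{e_1,e_2\},\qquad\{e_1+e_2,e_1+e_3\},\qquad
 \{e_i\pm e_j:i<j\}
\]
are unitary by (1.3). The second and third reduce to the empty set by the
mirrors \(e_1-e_2\) and \(e_2-e_3\). The last does so by \(e_3\) and then
\(e_2\). No other unitary cell contains exactly two coordinate roots.
Indeed, (3.3) would give \(x_1<1-c\) and \(x_3<c\). Then \(u_1\ge3\), so
\(u_1=4\).
\end{example}

\begin{lemma}\label{lem:small}
Let \(c=1/2\), and let \(\chi\) be the character which is \(-1\) on
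coordinate reflections and \(1\) on the other reflections. A cell which
is positive on \(\chi\), \(V\) and \(V\otimes\chi\) has
\(I=\varnothing\).
\end{lemma}

\begin{proof}
By (1.5), condition (3.2) holds for both \(c=1/2\) and \(c=-1/2\). Thus
\(u_i\) is odd when \(x_i>1/2\) and even when \(x_i<3/2\). The smallest
\(x_i>1/2\), if there were one, would exceed \(3/2\). It would then have
\(u_i=0\), a contradiction.
\end{proof}

\section{The exception in type \(G_2\)}

The positive roots of each length are totally ordered on the dominant
chamber. A cell is therefore given by the pair \((p,q)\) of numbers of
long and short roots in \(I\). Write \(\Sym^2V=\mathbf1\oplus E_2\).

\begin{proposition}\label{prop:G2}
The unitary cells are \((0,0)\), \((2,0)\) and \((0,2)\), and each has a
mirror. The only other \(2\)-positive cell is \((1,1)\). It is nonempty
precisely when \(1<k_l/k_s<3\).
\end{proposition}

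\begin{proof}
Positivity on the characters of \(W\) forces \(p\) and \(q\) to be even.
Positivity on \(V\) forces \(p+q\) to be even, by taking the determinant.
The cell \((2,0)\) has the long simple root as a mirror and contains no
root orthogonal to it, so it is unitary by (1.3). The cell \((0,2)\) is
symmetric. On \((3,3)\) we have \(T>0\), so this cell is not positive on
\(V\).

Define \(\rho\) by \(\alpha(\rho)=k_\alpha\) for both simple roots. The
operator \(T(y\rho)^{-1}\) is regular at \(y=1\), and there it has
\((1+s_\alpha)/2\) as a left factor for either simple root \(\alpha\). It
therefore vanishes on \(E_2\). Its determinant on \(E_2\) has a zero of
order two, so it is \(y-1\) times an invertible operator. Being positive
for \(y>1\), it is negative for \(y\) slightly less than \(1\). This
excludes \((2,2)\). For \((3,1)\), let \(k_l\) tend to \(0\) and apply
the same argument to the short subsystem \(A_2\), on which \(E_2\) is
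irreducible. The cell \((1,3)\) is symmetric.

Let \(\theta,\theta_s\) be the highest long and short roots. They are
adjacent in the reflection order. Fix a regular dominant \(\nu\) and take
\(k_l=\theta(\nu)\), \(k_s=\theta_s(\nu)\). Up to invertible factors on
each side, \(T^{-1}\) is then \((1+s_\theta)(1+s_{\theta_s})\), which is
nonzero on both \(V\) and \(E_2\). It is a limit of forms from \((0,0)\)
and also of forms from \((1,1)\). On both cells these two-dimensional
forms have positive determinant, so they are definite. Their signs must
then agree, and \((1,1)\) is \(2\)-positive.

If \(x,y>0\) are the values of the short and long simple roots, this cell
is given by \(3x+y<k_l<3x+2y\) and \(x+y<k_s<2x+y\). These inequalities
force \(1<k_l/k_s<3\). Letting \(x\) or \(y\) tend to \(0\) approaches the
two endpoints, and convexity gives the values in between.
\end{proof}

\section{Cells and mirrors in type \(F_4\)}

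Write \([{\pm}{\pm}{\pm}]\) for \(\frac12(e_1\pm e_2\pm e_3\pm e_4)\).
The simple roots are \(\alpha_1=e_2-e_3\), \(\alpha_2=e_3-e_4\),
\(\alpha_3=e_4\), \(\alpha_4=[{-}{-}{-}]\). The positive roots of each
length fall into three orthogonal \emph{frames}:
\[
\begin{array}{c|ccc|ccc}
i&\xi_i&\eta_i&\zeta_i&\xi'_i&\eta'_i&\zeta'_i\\ \hline
1&e_1+e_2&e_1+e_3&e_1+e_4&e_1&[{+}{+}{+}]&[{+}{+}{-}]\\
2&e_1-e_2&e_1-e_3&e_1-e_4&e_2&[{+}{-}{-}]&[{+}{-}{+}]\\
3&e_3+e_4&e_2+e_4&e_2+e_3&e_3&[{-}{+}{-}]&[{-}{+}{+}]\\
4&e_3-e_4&e_2-e_4&e_2-e_3&e_4&[{-}{-}{+}]&[{-}{-}{-}].
\end{array}                                                 \tag{5.1}
\]
The similarity \(\xi_i\mapsto\xi_i'\) carries the left half of the table
to the right half and exchanges \(s_i\) with \(s_{5-i}\). Since \(k\) is
arbitrary, we may use it to exchange the two root lengths.

Each column decreases on the dominant chamber. Moreover
\[
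 \xi_1>\eta_1>\zeta_1,\qquad \zeta_2>\eta_2>\xi_2,\qquad
 \zeta_3>\eta_3>\xi_3,\qquad \eta_4>\xi_4,\zeta_4 .          \tag{5.2}
\]
We record the long part \(I_l\) of \(I\) by the numbers \(n_1n_2n_3\) of
its roots in the frames \(\xi,\eta,\zeta\), and likewise the short part
\(I_s\). We write \(I=(I_l,I_s)\).

The inequalities defining \(\Omega\) read
\(\eta_2,\zeta_3<k_l<\zeta_2\) and \(\eta'_2,\zeta'_3<k_s<\zeta'_2\).
They force all four simple roots to be positive. Thus \(\Omega\) meets no
root hyperplane, and it is the cell \((112,112)\). Since
\(\zeta_2'<\eta_2\) and \(\zeta_2<2\eta_2'\), it can be nonempty only if
\(1/2<k_s/k_l<1\). As the simple-root values tend to \((1,0,1,0)\) or
\((0,1,0,1)\), the ratio can be made to tend to \(1\) or \(1/2\). By
convexity every intermediate ratio occurs.

\subsection{The condition on a long wall}

On the wall of a long positive root \(\beta\), scale so that \(k_l=1\)
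and \(k_s=c\). The three \(B_2\)-planes through \(\beta\) correspond to
the other roots \(\gamma\) of its frame. After rescaling,
\((R_\beta,k')\) is \(B_3\) with parameter \(\kappa=(1-2c)/(2c)\). Its
coordinates \(y_1>y_2>y_3\) are the numbers \(\gamma(\nu)/(2c)\). Then
\(t=\#\{i:y_i<|\kappa|\}\), and
\[
 o:=u_1+u_2=\#\{\text{positive short roots orthogonal to \(\beta\) and
 not in \(I\)}\}.
\]
The number \(t\) can also be read from \(I_s\). The two positive short
roots in the plane of \(\beta,\gamma\) have values
\(\frac12|\gamma(\nu)\pm1|\). Hence the plane is counted by \(t\) in
exactly two cases. Either neither of these roots is in \(I\), and then
\(\kappa<0\); or both are in \(I\) and \(\gamma<\beta\), and then
\(\kappa>0\). When \(t\neq0\) we attach the sign of \(\kappa\) to it as a
superscript.

\begin{lemma}\label{lem:F4wall}
If one side of the wall is \(2\)-positive, then \(t+o\) is odd.
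Moreover \(o\ge3\) if \(t=0\), \(o\ge4\) if \(t=1^-\), and
\(o\in\{2,6\}\) if \(t=1^+\).
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:wall}, condition (3.2) holds for \(y\) and
\(\kappa\). So \(m\) is even, and exactly the last \(t+m\) of the numbers
\(u_1,u_2,u_3=0\) are even. This gives the parity. Note that
\(\kappa^+-|\kappa|\le1\), with equality if \(\kappa<0\).

If \(t=0\), then \(m=2\) and \(y_2-y_3<1\). So \(u_2=2\) and \(u_1\) is
odd.

If \(t=1\) and \(m=0\), then \(u_1\) and \(u_2\) are odd. Thus
\(y_2-y_3<1<y_2+y_3\), which forces \(\kappa>0\) and \(u_1=u_2=1\).

If \(t=1\) and \(m=2\), then \(u_1\) and \(u_2\) are even and
\(y_1-y_2<1\). It follows that \(y_1-y_3<1\), so \(u_1\ge2\) and
\(u_2=2\). If in addition \(\kappa>0\), then
\(y_1+y_3<(1-\kappa)+\kappa=1\), and \(u_1=4\).
\end{proof}

\subsection{Cells without a mirror}

\begin{proposition}\label{prop:F4exclude}
A \(2\)-positive cell other than \(\Omega\) has a mirror.
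\end{proposition}

\begin{proof}
From (5.1), \(s_1\) preserves \(I_l\) if and only if \(n_1=n_2\) and
\(n_3\ne4\). For \(s_2\) the condition is \(n_2=n_3\) and \(n_1\ne4\).
For \(s_3\) it is \(n_1,n_2\ne3\) and \(n_3\ne1\). For \(s_4\) it is that
no \(n_i\) equals \(2\). Let \(\partial\) be the set of indices for which
the condition fails. The twenty-one triples allowed by (5.2) are as
follows:
\[
\begin{array}{c|l||c|l||c|l}
\partial&&\partial&&\partial&\\ \hline
\varnothing&000&\{4\}&222&\{2,4\}&112,\ 223\\
\{1\}&100,\ 144&\{1,2\}&143,\ 444&\{1,2,3\}&343\\
\{2\}&110,\ 113,\ 443&\{1,3\}&133,\ 344&\{1,2,4\}&123,\ 243\\
\{3\}&111,\ 333&\{1,4\}&122,\ 244&\{1,3,4\}&233.
\end{array}                                                 \tag{5.3}
\]
A cell has no mirror exactly when
\(\partial I_l\cup(5-\partial I_s)=\{1,2,3,4\}\). Positivity on \(V\)
forces \(|I|\) to be even, by taking the determinant. Up to exchanging
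the lengths, these two conditions leave \((112,112)\) and the
twenty-three pairs in table (5.4) below.

Suppose that one of those pairs is a nonempty \(2\)-positive cell. Fix
\((\nu,k_s)\) in general position and vary \(k_l\). When \(k_l\)
increases, the first wall belongs to a minimal root of \(I_l\). When it
decreases, the first wall belongs to a maximal long positive root outside
\(I_l\). For each pair the table lists either all the former or all the
latter roots, each followed by \((t,o)\). The entries are read from
(5.1).
\[
\begin{array}{cc|l||cc|l}
I_l&I_s&&I_l&I_s&\\ \hline
123&343&\xi_2\,(1^+,1),\ \eta_3\,(0,0)&233&233&\xi_2\,(0,2),\ \eta_3\,(0,2)\\
233&343&\xi_3\,(0,0),\ \eta_4\,(0,1)&143&143&\eta_4\,(1^-,2)\\
343&343&\xi_3\,(0,0),\ \eta_4\,(0,1)&113&243&\eta_2\,(1^+,1)\\
143&343&\eta_4\,(0,1)&223&243&\eta_3\,(0,1)\\
244&343&\xi_3\,(0,0)&243&243&\xi_3\,(1^-,0),\ \zeta_4\,(0,2)\\
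444&343&\xi_4\,(0,1),\ \zeta_4\,(0,2)&443&243&\zeta_4\,(0,2)\\
123&444&\xi_2\,(2^+,0),\ \eta_3\,(1^+,0)&223&223&\eta_3\,(0,2)\\
143&444&\eta_4\,(0,0)&133&133&\eta_3\,(1^-,2)\\
444&444&\xi_4\,(0,0),\ \zeta_4\,(0,0)&133&344&\eta_3\,(0,0)\\
110&123&\eta_1\,(1^+,4)&344&344&\xi_4\,(0,0)\\
123&123&\xi_2\,(1^-,2),\ \eta_3\,(1^-,2)&112&123&\zeta_2\,(0,3)\\
143&123&\eta_4\,(1^-,3)&&&
\end{array}                                                 \tag{5.4}
\]
Every entry violates Lemma~\ref{lem:F4wall}, except the one for
\((112,123)\). That cell lies on the far side of the wall of \(\zeta_2\),
where \(a=d=2\) and \(t=0\). Hence \(J_V=1\), contrary to
Corollary~\ref{cor:wall}.
\end{proof}

\subsection{Cells with a mirror}

The action on the long and short frames, taken up to sign, gives a
surjection \(W\to S_3\times S_3\). Long reflections map to transpositions
in the first factor, and short ones to transpositions in the second. Let
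\(E_l,E_s\) be the two-dimensional irreducible representations of the
factors, and let \(\chi_l,\chi_s\) be their sign characters.

Short reflections act trivially on \(E_l\), and reflections from the same
long frame act equally. As for \(\mathcal D_n\), formulas (2.3) and (2.4)
give \(J_{E_l}=(-1)^{a+d}\) on a long wall. For the \(i\)-th root of a
frame, \(d=4-i\). The number \(a+1\) is its height in the long subsystem
\(D_4\), so \(a\) is odd exactly on the frame \(\eta\). Summing the jumps
from \(I=\varnothing\), we get
\[
       \sigma_{E_l}=1+(-1)^{n_1}-(-1)^{n_2}+(-1)^{n_3}.      \tag{5.5}
\]
Thus positivity on \(E_l\) means that \(I_l\) belongs to
\[
             \mathcal L=\{000,110,112,222,233,244,444\}.
\]
The same holds for \(E_s\) and \(I_s\).

\begin{proposition}\label{prop:F4list}
The unitary cells with a mirror are \((L,000)\) and \((000,L)\) for
\(L\in\mathcal L\), together with \((110,110)\), \((110,444)\) and
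\((444,110)\).
\end{proposition}

\begin{proof}
We may assume \(I_l,I_s\in\mathcal L\). We use (1.3) and
Example~\ref{ex:B3}. The coordinate roots of \(R_{\alpha_i}\) are those
of the same length as \(\alpha_i\).

The cell \((L,000)\) has the mirror \(\alpha_1\) for \(L=000,110,112\),
the mirror \(\alpha_2\) for \(L=222,233,244\), and the mirror
\(\alpha_3\) for \(L=444\). The cells \((110,110)\) and \((110,444)\)
have the mirror \(\alpha_1\). In each case the intersection with the
orthogonal subsystem is one of the four unitary cells of
Example~\ref{ex:B3}.

Now let \(I_s\ne000\). If \(I_l\in\{222,233,244\}\) and \(I_s\ne233\),
then \(\alpha_2\) is a mirror. If \(I_l=112\) and \(I_s\in\{110,444\}\),
then \(\alpha_1\) is a mirror. In both cases the intersection contains
exactly two coordinate roots, and also the noncoordinate root \(e_1\). So
it is not unitary. Up to symmetry only \((112,112)\), \((233,233)\) and
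\((444,444)\) remain, and these have no mirror.
\end{proof}

\section{Unitarity of the cell \(\Omega\)}

Let \(W_J=W(R_{\xi_1})\) be the stabilizer of the highest root. For any
long root \(\beta\), we identify \(R_\beta\cap R^+\) with
\(R_{\xi_1}\cap R^+\) by an element of \(W\). The next lemma uses the
\(\bullet\)-invariant form of Barbasch and Ciubotaru \cite{BCforms}.

\begin{lemma}[restriction formula]\label{lem:restrict}
For every cell \(I\) and every \(W_J\)-module \(\tau\),
\[
 \sigma_{\Ind_{W_J}^W\tau}(I)
 =\sum_{\beta\in R\text{ long}}(-1)^{N(\beta)}\sigma_\tau(I\cap R_\beta),
 \qquad N(\beta)=\#\{\gamma\in R^+\setminus I:(\gamma,\beta)<0\}.
\]
\end{lemma}

\begin{proof}
On \(X(\nu)\) put \(\langle x,y\rangle_\bullet=\langle w_0x,y\rangle\).
This form is \(W\)-invariant, and its signature on the multiplicity space
of \(E\) is \(\sigma_E\). It makes \(V\) act by self-adjoint operators.
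Hence the one-dimensional weight spaces \(X_\lambda\), \(\lambda\in W\nu\),
are mutually orthogonal.

Write the spherical vector as \(v=\sum v_\lambda\), and put
\(m_\lambda=\langle v_\lambda,v_\lambda\rangle_\bullet\). Apply (1.1) to
the identity
\(\langle fv,v\rangle_\bullet=\langle s_\alpha fv,v\rangle_\bullet\) and
compare coefficients of \(f(\lambda)\). This gives
\[
 m_\lambda\Bigl(1-\frac{k_\alpha}{\alpha(\lambda)}\Bigr)
 =m_{s_\alpha\lambda}\Bigl(1+\frac{k_\alpha}{\alpha(\lambda)}\Bigr),
 \qquad\text{so}\qquad
 m_\lambda=C\prod_{\gamma\in R^+}\Bigl(1+\frac{k_\gamma}{\gamma(\lambda)}\Bigr).
\]
The sum of these products over \(W\nu\) has no poles as a function of
\(\nu\) and has degree at most zero, so it equals \(|W|\). Therefore
\(C>0\). The sign of the form on \(X_{w\nu}\) is thus the parity of
\(\#\{\gamma\in R^+\setminus I:w\gamma<0\}\). In particular it is positive
on the dominant weight. The same applies to the root system
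\(R_{\xi_1}\).

For a long root \(\beta\), the sum of the \(X_{w\nu}\) with
\(w\beta=\xi_1\) is a module of dimension \(|W_J|\) over
\(\mathbb H(R_{\xi_1},k)\). Its weights are generic, so it is the
irreducible principal series with cell \(I\cap R_\beta\). Its form is a
multiple of the normalized one. The sign of the multiple is read on the
\(W_J\)-dominant weight, and equals \((-1)^{N(\beta)}\). These summands
are orthogonal, and Frobenius reciprocity completes the proof.
\end{proof}

\begin{theorem}\label{thm:Omega}
The cell \(\Omega=(112,112)\) is unitary.
\end{theorem}

\begin{proof}
Write \(\Sym^2V=\mathbf1\oplus E_9\).

\emph{Step 1: positivity on representations of \(S_3\times S_3\).}
The cell is positive on \(E_l\) and \(E_s\) by (5.5). It is positive on
\(\chi_l\) and \(\chi_s\) because \(|I_l|\) and \(|I_s|\) are even. On an
outer tensor product, \(T\) is the tensor product of the two operators.

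\emph{Step 2: positivity on \(E_9\otimes\chi\) for every character
\(\chi\).}
Start in the unitary cell \((000,112)\) and decrease \(k_l\) across the
walls of \(\xi_1,\eta_1,\zeta_1,\zeta_2\). The data of Section 5.1 are
\[
\begin{array}{c|cccc}
\beta&\xi_1&\eta_1&\zeta_1&\zeta_2\\ \hline
(-1)^{a+d}&-1&1&-1&1\\
t&1^+&0&0&1^-\\
(u_1,u_2)&(4,2)&(3,2)&(3,2)&(2,2)\\
\sigma'&-3&1&1&-3\\
J_{\Sym^2V}&-3&1&-1&3.
\end{array}                                                 \tag{6.1}
\]
To obtain \(\sigma'\) from (3.1), note that \(y_1<1-\kappa\) in each
column, so that \(m=3-t\). This follows from \(y_1<1-y_2\) in the first
column, from \(y_1<1-y_3\) in the next two, and from \(y_1<1+y_3\) in the
last. The jumps add up to zero, so \(\Omega\) is positive on \(E_9\).

Repeat the calculation with \(k_l\) replaced by \(-k_l\). The numbers
\(a,d,u_i\) do not change, but now \(|k'_\gamma|=1+2c\) on the
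\(B_2\)-planes. Every \(\gamma(\nu)\) is smaller than this. Indeed, the
only case with \(\gamma>\beta\) is \(\beta=\zeta_2\),
\(\gamma=\zeta_1\), and there \(\gamma-\beta=2e_4\) with \(e_4\notin I\).
Hence \(t=3\), \(m=0\), and the jump is
\((-1)^{a+d}\sum_i(-1)^{u_i}\). These values are again \(-3,1,-1,3\). By
(1.5) and Step 1, \(\Omega\) is positive on \(E_9\otimes\chi_l\). The two
identities in (1.5) then give positivity on the twists of both modules by
\(\sgn=\chi_l\chi_s\).

\emph{Step 3: \(\sigma_M=0\) for every \(M\) induced from \(W_J\).}
We have
\[
 I=\{e_1+e_2,\ e_1+e_3,\ e_1\pm e_4,\ e_1,\
     [{+}{+}{+}],\ [{+}{+}{-}],\ [{+}{-}{+}]\}.
\]
Since \(N(\beta)+N(-\beta)=7+|I\cap R_\beta|\), the terms for
\(\pm\beta\) in Lemma~\ref{lem:restrict} cancel when
\(|I\cap R_\beta|\) is even, and they agree otherwise. Six positive roots
remain. In standard coordinates \(f_1,f_2,f_3\) on \(R_\beta=C_3\), the
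data are
\[
\begin{array}{c|c|l}
\beta&N(\beta)&I\cap R_\beta\\ \hline
\zeta_2,\ \eta_2,\ \eta_3,\ \xi_4&3,\ 4,\ 4,\ 5&2f_1,\ f_1+f_2,\ f_1+f_3\\
\eta_1&1&f_1+f_2\\
\zeta_4&6&2f_1,\ 2f_2,\ f_1+f_2,\ f_1+f_3,\ f_2+f_3.
\end{array}                                                 \tag{6.2}
\]
The four terms in the first row cancel. The last two cells both have the
mirror \(f_1-f_2\), and both meet its orthogonal subsystem in
\(\{f_1+f_2\}\). By (1.3) they have the same signatures, so these terms
cancel as well.

\emph{Step 4: conclusion.}
Let \(M\) be induced from \(W_J\). Since \(-1\notin W_J\), its even and
odd parts have the same dimension. By Step 3, \(\Omega\) is positive on
one of them if and only if it is positive on the other.

Let \(M_0=\Ind_{W_J}^W\mathbf1\) be the permutation module on the long
roots. The module \(E_9\) is the orthogonal sum of the traceless diagonal
subspaces for the three long frames. Hence
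\[
 M_0^{\rm even}=\mathbf1\oplus E_l\oplus E_9,\qquad
 M_0^{\rm odd}=V\otimes(\mathbf1\oplus E_l).                \tag{6.3}
\]
It also follows that \(E_9\) is induced from the stabilizer of a long
frame, on which \(E_l\) restricts to \(\mathbf1\oplus\chi_l\). Thus
\(E_9\otimes E_l=E_9\oplus(E_9\otimes\chi_l)\), and symmetrically for
\(E_s\).

Let \(F\) be the regular representation of \(S_3\times S_3\). The module
\(F\otimes M_0\) is induced from \(W_J\), and its even part is covered by
Steps 1 and 2. So \(\Omega\) is positive on its odd part, and in
particular on \(F\otimes V\).

The kernel of \(W\to S_3\times S_3\) contains the even sign changes and
the double transpositions, so it acts absolutely irreducibly on \(V\).
The modules \(F'\otimes V\), for \(F'\) irreducible over
\(S_3\times S_3\), are therefore irreducible and pairwise distinct. Their
squared dimensions add up to \(36\cdot16=|W|/2\), so they exhaust the odd
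types. Finally, the regular representation of \(W\) is induced from
\(W_J\). We have positivity on its odd part, and hence on its even part.
\end{proof}

\section{Consequences}

For \(E_7\) and \(E_8\) we use the following theorem of Barbasch and
Ciubotaru \cite{BC} on the \(0\)-complementary series.

\begin{theorem}[\cite{BC}]\label{thm:E}
In types \(E_7\) and \(E_8\), a generic parameter is unitary if and only
if it is positive on \(V\) and on the traceless part of \(\Sym^2V\).
Every unitary region meets a root hyperplane.
\end{theorem}

\begin{proof}[Proof of Theorems A and B]
Unitarity implies \(2\)-positivity. Type \(G_2\) is
Proposition~\ref{prop:G2}. For systems without a factor \(G_2\), we prove
the converse by induction on the rank. The forms factor over the
irreducible components. By Lemma~\ref{lem:levi} we may therefore assume
that \(R\) is irreducible and \(w_0=-1\). Types \(E_7\) and \(E_8\) are
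Theorem~\ref{thm:E}. In the remaining types,
Propositions~\ref{prop:classical} and~\ref{prop:F4exclude} show that a
\(2\)-positive cell either has a mirror or is \(\Omega\). In the first
case it is unitary by Lemma~\ref{lem:levi} and induction. In the second
it is unitary by Theorem~\ref{thm:Omega}.

For \(B_n\) with \(c\le1\), positivity on \(V\) and \(U_n\) already
produces a mirror. The restriction of \(V\oplus\mathcal D_n\) to the
orthogonal subsystem contains the corresponding test modules of its
factors, so the same induction applies. This proves Theorem A.

We have also shown that every unitary region not conjugate to \(\Omega\)
meets a root hyperplane. Theorem B now follows from
Lemma~\ref{lem:levi}, Theorem~\ref{thm:Omega}, and the description of
\(\Omega\) in Section 5.
\end{proof}

\subsection{Complex groups}

Let \(G\) be a complex simple group with coroot system \(R\). Normalize
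its spherical principal series \(X_G(\nu)\) so that the trivial
representation occurs at the point \(\rho\) where all simple roots of
\(R\) equal \(1\). We use the following facts for real \(\nu\); see
\cite{PRV,Du,Ba}.

The module \(X_G(\nu)\) is irreducible if and only if no \(\beta(\nu)\) is
a nonzero integer. Its \(K\)-types are the finite-dimensional
representations \(Y\) of \(G\), with the zero weight space \(Y^0\) as
multiplicity space. The form on \(Y^0\) is a product of rank-one factors
as in (1.2). The factor for \(\alpha\) acts on the zero weight vector of a
\((2j+1)\)-dimensional \(\mathrm{SL}_2\)-summand by
\[
        \prod_{i=1}^j\frac{i-\alpha(\nu)}{i+\alpha(\nu)}.    \tag{7.1}
\]
Call \(Y\) \emph{small} if twice a root is never a weight. Then
\(j\le1\), and the form is that of \(\mathbb H(R,1)\) on the \(W\)-module
\(Y^0\). This is the comparison used in \cite{Ci26}. The adjoint
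representation is small, with \(Y^0=V\).

\begin{proof}[Proof of Corollary C]
We show that on both sides the unitary cells are \(I=\varnothing\) and,
for \(F_4\) and \(G_2\), the set of the two highest long roots.

On the region containing \(0\), both modules are irreducible and hence
unitary. On the second region all short roots have absolute value less
than \(1\). Every long root is a sum of two short ones, so \(X_G(\nu)\) is
irreducible there. This cell has a mirror \(\alpha\) with
\(I\cap R_\alpha=\varnothing\). On \(\alpha^\perp\), both modules are thus
unitarily induced from unitary modules. By deformation they are unitary
throughout the region.

For the converse we may take \(\nu\) regular and dominant. The arguments
that use small representations apply to both sides at once.

\emph{Type \(B_n\).} Here \(R=C_n\). The representations
\(\mathbb C^{2n+1}\) and \(\bigwedge^3\mathbb C^{2n+1}\) are small, with
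zero weight spaces \(\chi\) and \(V\otimes\chi\). Lemma~\ref{lem:small}
gives \(I=\varnothing\).

\emph{Type \(F_4\).} The \(26\)-dimensional representation \(Y\) is small
with \(Y^0=E_l\), and \(\bigwedge^2Y\) is small too. In its zero weight
space, the vectors \(v_\gamma\wedge v_{-\gamma}\) span a module induced
from a character of the stabilizer of \(\pm\gamma\). This module contains
\(V\), because the adjoint representation occurs in \(\bigwedge^2Y\).
That determines the character, and the module is \(M_0^{\rm odd}\). By
(6.3), a unitary \(\nu\) is positive on \(E_l\), \(V\) and
\(V\otimes E_l\). In particular \(I_l\in\mathcal L\).

If \(I_l=000\) or \(110\), then \(I_s\) is empty because \(\zeta_1>e_1\).
Suppose that \(I_l\) is another element of \(\mathcal L\). For \(k=1\) we
have \(t=d\) on long walls and \(t=0\) on short walls. So (2.2) gives
\[
          \sigma_V=-4+2(n_1-n_2+n_3)+(\sigma_{E_s}-2),
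\]
where \(I_l=n_1n_2n_3\). Since \(\sigma_V=-4\), we get \(I_l\ne444\) and
\(\sigma_{E_s}=-2\), that is, \(I_s\in\{123,143,343\}\). Now
\(\xi_2>\zeta'_3\) excludes \(I_l=112\), and \(\xi_3>\xi'_3\) excludes
\(I_s=343\). By (5.3), all the remaining cells have the mirror
\(\alpha_2\). The restrictions of our three modules to
\(R_{\alpha_2}=C_3\) contain the three modules of Lemma~\ref{lem:small}.
This is impossible, since \(\xi_1\in I\cap R_{\alpha_2}\).

\emph{Type \(G_2\).} The \(7\)-dimensional representation is small. Its
zero weight space is the character which is \(-1\) on the long
reflections of \(R\) and \(1\) on the short ones. Together with the
determinant on \(V\), it shows that \(p\) and \(q\) are even. For \(k=1\)
the cell \((0,2)\) is empty. By Proposition~\ref{prop:G2}, it remains
only to exclude \((2,2)\) for \(G\).

Let \(x,y\) be the values of the short and long simple roots, so that the
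cell is \(x,y<1<x+y\). Let \(Y\) be the traceless part of
\(\Sym^2\mathbb C^7\). Then \(Y^0\) has dimension three, and \(w_0\) acts
trivially on it. By (7.1), the determinant of the form is a positive
multiple of
\[
 \prod_{\beta>0\text{ short}}(1-\beta(\nu))
 \prod_{\beta>0\text{ long}}(1-\beta(\nu))^2(2-\beta(\nu)).
\]
On the cell it is positive exactly when \(3x+y>2\). This part of the cell
is convex and contains \(z\rho\) for \(1/2<z<1\).

As \(z\to\infty\), the operator at \(z\rho\) tends to \(w_0=1\). For
\(z>1/2\), its determinant vanishes only at \(z=2\), to order one, and at
\(z=1\), to order three. So it has one negative eigenvalue for
\(1<z<2\). At \(z=1\) the operator is zero, because the spherical quotient
is the trivial representation. It is therefore \(z-1\) times an
invertible operator, and has two negative eigenvalues for \(1/2<z<1\).
Hence no irreducible \(X_G(\nu)\) in this cell is unitary.
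\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba} D. Barbasch, \emph{The unitary dual for complex classical
Lie groups}, Invent. Math. \textbf{96} (1989), 103--176.

\bibitem{BC} D. Barbasch and D. Ciubotaru, \emph{Whittaker unitary dual
of affine graded Hecke algebras of type \(E\)}, Compos. Math.
\textbf{145} (2009), 1563--1616; arXiv:0708.4036.

\bibitem{BCforms} D. Barbasch and D. Ciubotaru, \emph{Hermitian forms for
affine Hecke algebras}, arXiv:1312.3316.

\bibitem{BCP} D. Barbasch, D. Ciubotaru and A. Pantano,
\emph{Unitarizable minimal principal series of reductive groups},
arXiv:0804.1937.

\bibitem{BM} D. Barbasch and A. Moy, \emph{Unitary spherical spectrum for
\(p\)-adic classical groups}, Acta Appl. Math. \textbf{44} (1996), 3--37.

\bibitem{Ci08} D. Ciubotaru, \emph{On unitary unipotent representations
of \(p\)-adic groups and affine Hecke algebras with unequal parameters},
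Represent. Theory \textbf{12} (2008), 453--498.

\bibitem{Ci26} D. Ciubotaru, \emph{Generic spherical unitary dual for
Chevalley groups over local fields}, arXiv:2608.05767.

\bibitem{Du} M. Duflo, \emph{Repr\'esentations unitaires irr\'eductibles
des groupes simples complexes de rang deux}, Bull. Soc. Math. France
\textbf{107} (1979), 55--96.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie
algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\end{thebibliography}

\end{document}
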